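\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Brown-Erd\H os-S\'os lower bound for four edges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The lower bound half of the general Brown-Erd\H{o}s-S\'os conjecture asks for $r$-uniform hypergraphs with $n$ vertices and $n^{k-o(1)}$ edges in which no $e(r-k)+k+1$ vertices span $e$ edges. We construct them for $e=4$ and $k=r-1$, in every uniformity. With a theorem of S\'ark\"ozy and Selkow, this proves the full conjecture for these parameters when $r\geq 4$. We also show that hypergraphs coming from finite groups fall short by a factor of $n^{1/2+o(1)}$.
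\end{abstract}

\maketitle

\section{Introduction}

How many edges can a hypergraph have if every small set of its edges covers many vertices? Write $f_r(n,v,e)$ for the largest number of edges in an $r$-uniform hypergraph, or $r$-graph, on $n$ vertices with no \emph{$(v,e)$-configuration}, that is, with no $e$ distinct edges covering at most $v$ vertices. Brown, Erd\H{o}s and S\'os \cite{BES} showed in 1973 that $f_r(n,e(r-k)+k,e)=\Theta(n^k)$ for $r>k\geq 2$. When one more vertex is allowed, the function is expected to drop below order $n^k$ but keep the exponent $k$. The general statement appears in the paper of Alon and Shapira \cite{AS}; see also \cite{GS}.

\begin{conjecture}[Brown-Erd\H{o}s-S\'os, Alon-Shapira]\label{conj:main}
For all fixed $r>k\geq 2$ and $e\geq 3$,
\[
n^{k-o(1)}<f_r(n,e(r-k)+k+1,e)=o(n^k).
\]
\end{conjecture}

For three edges this is a theorem. Ruzsa and Szemer\'edi \cite{RS} proved it for $r=3$, Erd\H{o}s, Frankl and R\"odl \cite{EFR} for $k=2$, and Alon and Shapira \cite{AS} for all $r$ and $k$. For more edges, the two halves have been proved in disjoint ranges. When $k=2$, the lower bound was obtained for $e\in\{4,5,7,8\}$ by Ge and Shangguan \cite{GS}, and very recently for $e=6$ by Kong, Shangguan and Wang \cite{KSW}, while the upper bound is open. When $k\geq 3$ and $e=4$, it is the upper bound that is known.

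\begin{theorem}[S\'ark\"ozy-Selkow \cite{SS}]\label{thm:SS}
If $r>k\geq 3$, then $f_r(n,4(r-k)+k+1,4)=o(n^k)$.
\end{theorem}

The best lower bound we know of for these parameters is $\Omega(n^{k-1/3}(\log n)^{1/3})$, due to Shangguan and Tamo \cite{ST}. Its exponent is that of the random construction in \cite{BES}. In this article we close the gap in the exponent for $k=r-1$.

\begin{theorem}\label{thm:main}
For every $r\geq 3$ there is a constant $C_r$ such that, for all large $n$,
\[
f_r(n,r+4,4)\geq n^{r-1}\exp\bigl(-C_r\sqrt{\log n}\bigr).
\]
\end{theorem}

For $r=3$ this is the known lower bound for the $(7,4)$-problem. For larger $r$, Theorems \ref{thm:SS} and \ref{thm:main} give what appear to be the first cases of Conjecture \ref{conj:main} with $e\geq 4$ in which both halves are proved.

\begin{corollary}\label{cor:main}
Conjecture \ref{conj:main} holds for $e=4$ and $k=r-1$, for every $r\geq 4$.
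\end{corollary}

Our construction does not cover $3\leq k\leq r-2$, and the lower bound for four edges remains open in that range.

In groups there is an obstruction, related to an idea of Solymosi and Wong \cite{SW}, who built on \cite{Sol}. In a dense part of the table of an abelian group of order $n$, they consider quadruples $(a,b,c,d)$ with $ab=cd$, and label each by the products it contains. The group law leaves far fewer labels than quadruples. So many quadruples have the same labels, and together they span many edges on few vertices. We apply a simpler count of this kind to pairs of vertices inside an edge. In a group, the $n^2$ pairs have only $n$ possible products, and pairs with equal products can be exchanged for each other. For $k\geq 3$ this already forces a forbidden configuration of four edges, at a density that we can determine.

\begin{theorem}\label{thm:groups}
Let $r>k\geq 3$ and let $G$ be a group of order $n$. Let $H$ be an $r$-partite $r$-graph whose first $k+1$ classes are copies of $G$, and whose edges $(x_1,\dots,x_r)$ all satisfy $x_1x_2\cdots x_{k+1}=1$. If $H$ has no $(4(r-k)+k+1,4)$-configuration, then $H$ has at most $6n^{k-1/2}$ edges.

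For $r=k+1$ and $G$ the additive group $\F_p^2$, where $p$ is a large prime, there is such a hypergraph with $n^{k-1/2-o(1)}$ edges.
\end{theorem}

Thus constructions defined by linear equations, which settle the case of three edges, do worse than a random choice for four. The proof of Theorem \ref{thm:groups} also tells us what to change: different pairs must get different labels. On the other hand, we still need a group law in order to exclude configurations of three edges in the manner of Ruzsa and Szemer\'edi. Both demands are met by the equation
\begin{equation}\label{eq:main}
x_1x_2\cdots x_r+(1+x_1)(1+x_2)\cdots(1+x_r)=1
\end{equation}
over a prime field. A pair of variables enters it through two products, which determine the pair up to order. Yet once all but three variables are fixed, it becomes the law of a cyclic group, in coordinates that depend on the fixed values.

We will use Behrend's theorem in the following form. Call a subset $B$ of an abelian group \emph{progression-free} if $a+a'=2b$ with $a,a',b\in B$ implies $a=a'=b$. The version for $\mathbb{Z}/m\mathbb{Z}$ follows from the one for integers by working inside $[0,m/2)$.

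\begin{theorem}[Behrend \cite{Beh}]\label{thm:Behrend}
There is an absolute constant $C$ such that every cyclic group of order $m$ has a progression-free subset of size at least $m\exp(-C\sqrt{\log m})$.
\end{theorem}

\section{Some definitions}

In this section, $H$ is an $r$-partite $r$-graph. We regard its edges as $r$-tuples and write $|H|$ for their number. The \emph{distance} between two edges is the number of coordinates in which they differ. We call $H$ \emph{separated} if distinct edges have distance at least $2$.

Three kinds of configurations will matter.
\begin{itemize}
\item A \emph{triangle} consists of three edges that agree outside three coordinates, and in those coordinates read
\[
(x',y,z),\quad (x,y',z),\quad (x,y,z'),
\]
where $x\neq x'$, $y\neq y'$ and $z\neq z'$.
\item A \emph{good quadruple} (we borrow the name from \cite{SW}) consists of four edges that agree outside four coordinates $i,j,l,m$, and in those coordinates read
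\[
(x,y,z,w),\quad (x',y',z,w),\quad (x,y,z',w'),\quad (x',y',z',w'),
\]
where $x\neq x'$, $y\neq y'$, $z\neq z'$ and $w\neq w'$.
\item A \emph{twisted quadruple} consists of edges $e_1,e_2,e_3,e_4$ that in two coordinates $l,m$ read, respectively,
\[
(z,w),\quad (z',w'),\quad (z,w'),\quad (z',w),
\]
where $z\neq z'$ and $w\neq w'$. In all other coordinates, $e_1$ agrees with $e_2$ and $e_3$ agrees with $e_4$.
\end{itemize}
A good quadruple covers exactly $r+4$ vertices. Our first fact says that nothing outside this list has to be excluded.

\begin{fact}\label{fact:list}
If $H$ is separated and has no triangle, no good quadruple and no twisted quadruple, then $H$ has no $(r+3,3)$-configuration and no $(r+4,4)$-configuration.
\end{fact}

\begin{proof}
If a set of edges takes $v_i$ different values in coordinate $i$, then it covers $r+\sum_i(v_i-1)$ vertices.

Suppose that three edges have $\sum_i(v_i-1)\leq 3$. Their three distances add up to at least $6$. A coordinate with $v_i=2$ contributes $2$ to this total, and one with $v_i=3$ contributes $3$. Hence exactly three coordinates are non-constant, each has $v_i=2$, and all the distances equal $2$. Let $o_t$ be the number of coordinates in which the $t$-th edge differs from the other two. Then $o_s+o_t=2$ for $s\neq t$, so $o_1=o_2=o_3=1$ and the edges form a triangle. This proves the first assertion.

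Now suppose that four edges cover at most $r+4$ vertices. Any three of them cover at least $r+4$. So there are exactly $r+4$ vertices, and each lies in at least two of the four edges. Thus exactly four coordinates are non-constant, and each of these splits the edges into two pairs. There are three ways of splitting four edges into pairs; say they occur $n_1\geq n_2\geq n_3$ times, where $n_1+n_2+n_3=4$. Two edges paired by the first splitting have distance $4-n_1$, so $n_1\leq 2$. The case $(2,2,0)$ is a good quadruple, and the case $(2,1,1)$ is a twisted quadruple.
\end{proof}

A \emph{slice} of $H$ is a non-empty set obtained by prescribing the values of $r-3$ coordinates and taking all edges with these values. We view it as a set of triples $(x,y,z)$. Each edge belongs to $\binom r3$ slices. A slice is \emph{additive} over an abelian group $\Gamma$ if there are injective maps $\alpha,\beta,\gamma$ into $\Gamma$, defined on the values that occur in its three coordinates, such that
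\[
\alpha(x)+\beta(y)+\gamma(z)=0
\]
for all its triples. The next fact is the argument of Ruzsa and Szemer\'edi \cite{RS}, carried out in each slice separately. The groups and maps of different slices need not be related.

\begin{fact}\label{fact:thin}
Suppose that every slice of $H$ is additive over a finite abelian group that has a progression-free subset of density at least $\delta$. Then $H$ has a subgraph with no triangle and at least $\delta^{\binom r3}|H|$ edges.
\end{fact}

\begin{proof}
For each slice, with group $\Gamma$ and progression-free set $B$, choose $t\in\Gamma$ uniformly and independently. Let the slice accept its triple $(x,y,z)$ if $\alpha(x)-\beta(y)\in B+t$. Keep the edges accepted by all their slices. Each edge is kept with probability at least $\delta^{\binom r3}$, so some outcome keeps the required number.

A triangle $(x',y,z),(x,y',z),(x,y,z')$ lies in one slice. Put $d=-\alpha(x)-\beta(y)-\gamma(z)$ and $b=\alpha(x)-\beta(y)$. Then $\alpha(x')=\alpha(x)+d$ and $\beta(y')=\beta(y)+d$, and $d\neq 0$ as $\alpha$ is injective. If all three edges were kept, then $B+t$ would contain $b+d$, $b-d$ and $b$, which is impossible.
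\end{proof}

\section{Proof of Theorem \ref{thm:groups}}

We begin with the upper bound. Let $H'$ be the projection of $H$ to the first $k+1$ coordinates. Four edges of $H$ whose projections cover at most $k+5$ vertices cover at most
\[
k+5+4(r-k-1)=4(r-k)+k+1
\]
vertices in all. Hence each edge of $H'$ comes from at most three edges of $H$, and $H'$ has no good quadruple.

Sort the edges of $H'$ into $n^{k-2}$ classes according to the label $x_1x_2$ and the values of $x_5,\dots,x_{k+1}$. Within a class, the label $x_3x_4$ is constant too. An edge of the class is therefore determined by $(x_1,x_3)$, and the class can be viewed as a bipartite graph with $n$ vertices on each side. A $4$-cycle in this graph would be a good quadruple. By the K\H{o}v\'ari-S\'os-Tur\'an theorem \cite{KST}, the graph has at most $n^{3/2}+n$ edges. Consequently
\[
|H|\leq 3|H'|\leq 3n^{k-2}(n^{3/2}+n)\leq 6n^{k-1/2}.
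\]

For the second assertion, let $r=k+1$, $G=\F_p^2$ and $n=p^2$. Write $[u,v]$ for the determinant of $u,v\in G$. Choose an antisymmetric $r\times r$ matrix $(c_{ij})$ over $\F_p$ such that
\[
c_{il}-c_{im}-c_{jl}+c_{jm}\neq 0
\]
for all distinct $i,j,l,m$. For large $p$, a random choice works. On the set $X$ of solutions of $x_1+\dots+x_r=0$ in $G^r$, define
\[
\Phi(x)=\sum_{i<j}c_{ij}[x_i,x_j]\in\F_p,\qquad g_i(x)=\sum_j c_{ij}x_j\in G.
\]

Fix distinct $i,j,l,m$ and put $c=c_{il}-c_{im}-c_{jl}+c_{jm}$. If we add $u,-u,v,-v$ to the coordinates $i,j,l,m$ of $x$, then $\Phi$ increases by
\begin{equation}\label{eq:shift}
[u,g_i(x)-g_j(x)]+[v,g_l(x)-g_m(x)]+c[u,v],
\end{equation}
and the pair $(g_i-g_j,g_l-g_m)$ increases by $(cv,-cu)$. This pair is therefore uniformly distributed on $G^2$ when $x$ is uniform on $X$, and
\begin{equation}\label{eq:bad}
[g_i(x)-g_j(x),g_l(x)-g_m(x)]=0
\end{equation}
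holds with probability at most $2/p$. Delete every $x\in X$ that satisfies \eqref{eq:bad} for some distinct $i,j,l,m$. For large $p$, at least half of $X$ remains. Let $H$ consist of the remaining tuples with the most popular value of $\Phi$. Then $|H|\geq n^k/(2p)=n^{k-1/2}/2$, and $H$ is separated.

Suppose that $H$ has a good quadruple with first edge $x$. Then there are non-zero $u,v$ such that \eqref{eq:shift} vanishes at $(u,0)$, $(0,v)$ and $(u,v)$, so each of its three terms vanishes. It follows that $v$, $g_i(x)-g_j(x)$ and $g_l(x)-g_m(x)$ are all multiples of $u$. But then $x$ was deleted. A twisted quadruple would give $z+w=z'+w'$ and $z+w'=z'+w$, and hence $w=w'$ since $p$ is odd.

Finally, every slice of $H$ is additive over $G$, and $B\times B$ is progression-free in $G$ whenever $B$ is progression-free in $\F_p$. By Theorem \ref{thm:Behrend} and Fact \ref{fact:thin}, $H$ has a subgraph with $n^{k-1/2-o(1)}$ edges and no triangle. By Fact \ref{fact:list}, this subgraph has no $(r+4,4)$-configuration. \qed

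\section{Proof of Theorem \ref{thm:main}}

Fix $r\geq 3$ and let $p\equiv 3\pmod 4$ be a large prime. The vertex classes of our hypergraph are $r$ disjoint copies of $\F_p$. Write \eqref{eq:main} as $Q(x)=0$, where
\[
Q(x)=\prod_{i=1}^r x_i+\prod_{i=1}^r(1+x_i)-1.
\]
This polynomial is symmetric and has degree one in each variable. With $U_i=\prod_{j\neq i}x_j$ and $V_i=\prod_{j\neq i}(1+x_j)$, its partial derivative in $x_i$ is $Q_i=U_i+V_i$, and
\begin{equation}\label{eq:linear}
Q=x_iQ_i+V_i-1.
\end{equation}
Define the \emph{label} of a pair $(x,y)\in\F_p^2$ to be
\[
\lambda(x,y)=\bigl(xy,\,(1+x)(1+y)\bigr).
\]
The label determines $xy$ and $x+y$, so it determines the pair up to order. (Symmetric polynomials over finite fields were used to exclude other configurations of four sets by Frankl and F\"uredi \cite{FF}.)

Let $E$ be the set of $x\in(\F_p\setminus\{0,-1\})^r$ such that $Q(x)=0$ and $Q_i(x)\neq 0$ for all $i$.

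\begin{lemma}\label{lemma:count}
If $p$ is large enough, then $|E|\geq p^{r-1}/2$.
\end{lemma}

\begin{proof}
The polynomial $Q_r$ has constant term $1$ and degree at most $r-1$, so it vanishes at no more than $(r-1)p^{r-2}$ points of $\F_p^{r-1}$. By \eqref{eq:linear}, each other point extends to a zero of $Q$.

Fix $i$. A zero of $Q$ with $x_i=0$ has $V_i=1$, and a zero with $x_i=-1$ has $U_i=-1$. There are at most $p^{r-2}$ zeros of each kind. A zero with $Q_i=0$ has $V_i=1$ and $U_i=-1$, by \eqref{eq:linear}. For such a zero, the values of $r-3$ coordinates other than $i$ determine the label of the two remaining coordinates other than $i$. Allowing $p$ choices for $x_i$, we get at most $2p^{r-2}$ such zeros. Altogether $|E|\geq p^{r-1}-5rp^{r-2}$.
\end{proof}

Order $\F_p$ as $0<1<\dots<p-1$, and let $\chi$ be its quadratic character. Since $E$ is invariant under permutations of the coordinates, at least $|E|/r!$ of its elements satisfy $x_1\leq\dots\leq x_r$. Among these, let $H$ be the set of those with the most popular sign pattern $(\chi(Q_1(x)),\dots,\chi(Q_r(x)))$. Then
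\begin{equation}\label{eq:size}
|H|\geq \frac{p^{r-1}}{2^{r+1}r!}.
\end{equation}
As $Q_i\neq 0$ on $H$, equation \eqref{eq:linear} shows that any $r-1$ coordinates of an edge determine the last one. So $H$ is separated.

We first check that the label count of the previous section no longer produces good quadruples.

\begin{lemma}\label{lemma:good}
$H$ has no good quadruple.
\end{lemma}

\begin{proof}
Suppose that it has one, in coordinates $i,j,l,m$. The pairs $(x,y)$ and $(x',y')$ are distinct, and they are both non-decreasing if $i<j$ and both non-increasing if $i>j$. So their labels are distinct. Likewise $\lambda(z,w)\neq\lambda(z',w')$.

Let $\sigma$ and $\tau$ be the products of $x_h$ and of $1+x_h$, respectively, over the other $r-4$ coordinates. Both are non-zero. The equations of the four edges say that
\[
\sigma s_1t_1+\tau s_2t_2=1
\]
for both $(s_1,s_2)\in\{\lambda(x,y),\lambda(x',y')\}$ and both $(t_1,t_2)\in\{\lambda(z,w),\lambda(z',w')\}$. For fixed $(t_1,t_2)$ this is the equation of a line in $\F_p^2$. Since the right-hand side is $1$, different $(t_1,t_2)$ give different lines. We have found two lines with two common points, a contradiction.
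\end{proof}

Twisted quadruples are excluded by the sign pattern. Quadratic residues were used in a similar way by Gishboliner and Shapira \cite{GiS} to exclude grids.

\begin{lemma}\label{lemma:twisted}
$H$ has no twisted quadruple.
\end{lemma}

\begin{proof}
Suppose that $e_1,e_2,e_3,e_4$ is one, in coordinates $l,m$. Pass from $e_1$ to $e_2$ by changing first coordinate $l$ and then coordinate $m$, and do the same from $e_3$ to $e_4$. Since $Q$ has degree one in each variable,
\[
\begin{split}
0&=Q(e_1)-Q(e_2)=Q_l(e_1)(z-z')+Q_m(e_2)(w-w'),\\
0&=Q(e_3)-Q(e_4)=Q_l(e_3)(z-z')-Q_m(e_4)(w-w').
\end{split}
\]
All the factors on the right are non-zero, so
\[
Q_l(e_1)Q_m(e_4)=-Q_l(e_3)Q_m(e_2).
\]
The four edges have the same sign pattern, which gives $\chi(-1)=1$. This contradicts $p\equiv 3\pmod 4$.
\end{proof}

It remains to find a group in each slice. Over the reals, it is a classical fact of nomography that an equation of degree one in each of three variables can be rewritten as an addition law. We prove the version that we need.

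\begin{lemma}\label{lemma:slice}
Every slice of $H$ is additive over a cyclic group of order $p-1$, $p$ or $p+1$.
\end{lemma}

\begin{proof}
Substituting the prescribed values into $Q$ gives a polynomial
\[
q(x,y,z)=ayz+by+cz+d,
\]
where $a,b,c,d$ are polynomials in $x$ of degree at most one. At each triple of the slice, $q$ vanishes and its partial derivatives $q_x,q_y,q_z$ do not. Put
\[
M_x=\begin{pmatrix}-b&-d\\ a&c\end{pmatrix},\qquad \hat y=\begin{pmatrix}y\\1\end{pmatrix},\qquad \hat z=\begin{pmatrix}z\\1\end{pmatrix},
\]
so that $q=\det(\hat z,M_x\hat y)$. We have $q_yq_z=(az+b)(ay+c)=aq-\det M_x$. Hence, at each triple of the slice,
\begin{equation}\label{eq:matrix}
M_x\hat y=q_z\hat z\qquad\text{and}\qquad \det M_x=-q_yq_z\neq 0.
\end{equation}

Fix a triple $(x_0,y_0,z_0)$ of the slice and let $M=M_{x_0}$. As $M$ is invertible, there is a matrix $N$ with
\[
M_x=M\bigl(I+(x-x_0)N\bigr)\quad\text{for all }x.
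\]
We claim that $\hat y$ is not an eigenvector of $N$, for any triple $(x,y,z)$ of the slice. If it were, then $M_x\hat y$ and $MN\hat y$ would both be multiples of $M\hat y$. By \eqref{eq:matrix}, $MN\hat y$ would then be a multiple of $\hat z$, and so $q_x=\det(\hat z,MN\hat y)=0$. This proves the claim.

In particular, $N$ is not a scalar matrix. So $R=\F_pI+\F_pN$ is a two-dimensional commutative algebra, isomorphic to $\F_p\times\F_p$, $\F_p[t]/(t^2)$ or $\F_{p^2}$. Accordingly, the group $\Gamma=R^\times/\F_p^\times$ is cyclic of order $p-1$, $p$ or $p+1$.

By the claim, $T\mapsto T\hat y_0$ is a linear bijection from $R$ to $\F_p^2$. We may therefore define $X_x,Y_y,Z_z\in R$ by
\[
X_x=I+(x-x_0)N,\qquad Y_y\hat y_0=\hat y,\qquad MZ_z\hat y_0=\hat z.
\]
Let $(x,y,z)$ be a triple of the slice. Then $X_x=M^{-1}M_x$ is invertible. So is $Y_y$, because its image contains $\hat y$ and $Y_yN\hat y_0=N\hat y$, which are independent by the claim. The first equation in \eqref{eq:matrix} reads $MX_xY_y\hat y_0=q_zMZ_z\hat y_0$, so
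\[
X_xY_y=q_zZ_z.
\]
Thus $Z_z$ is invertible as well. Let $\alpha(x),\beta(y),\gamma(z)$ be the classes of $X_x,Y_y,Z_z^{-1}$ in $\Gamma$. Writing $\Gamma$ additively, we get $\alpha(x)+\beta(y)+\gamma(z)=0$.

The map $\alpha$ is injective since $I$ and $N$ are linearly independent. The maps $\beta$ and $\gamma$ are injective since distinct vectors with second entry $1$ are not proportional.
\end{proof}

Now let $n$ be large. By the prime number theorem for arithmetic progressions, there is a prime $p\equiv 3\pmod 4$ with $n/(2r)\leq p\leq n/r$. By Lemma \ref{lemma:slice} and Theorem \ref{thm:Behrend}, we can apply Fact \ref{fact:thin} to $H$ with $\delta=\exp(-C\sqrt{\log n})$. Using \eqref{eq:size}, we obtain a subgraph $H^*$ of $H$ with no triangle and
\[
|H^*|\geq \frac{p^{r-1}}{2^{r+1}r!}\exp\left(-C\binom r3\sqrt{\log n}\right)\geq n^{r-1}\exp\bigl(-C_r\sqrt{\log n}\bigr).
\]
It has $rp\leq n$ vertices and is separated. By Lemmas \ref{lemma:good} and \ref{lemma:twisted} and Fact \ref{fact:list}, it has no $(r+4,4)$-configuration. This proves Theorem \ref{thm:main}. \qed

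\medskip

For $r=4$, the same hypergraph also gives the lower bound of Conjecture \ref{conj:main} with $k=3$ and $e=5$. Suppose that five edges of $H^*$ cover at most nine vertices. If some vertex lies in only one of them, then the other four edges cover at most eight vertices. Otherwise each of the four classes contains at most two of the vertices, so again there are at most eight. Both cases are impossible, and hence $f_4(n,9,5)\geq n^{3-o(1)}$.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and A. Shapira, \emph{On an extremal hypergraph problem of Brown, Erd\H{o}s and S\'os}, Combinatorica \textbf{26} (2006), 627--645.

\bibitem{Beh} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BES} W. G. Brown, P. Erd\H{o}s and V. T. S\'os, \emph{Some extremal problems on $r$-graphs}, New Directions in the Theory of Graphs, Academic Press, New York, 1973, 53--63.

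\bibitem{EFR} P. Erd\H{o}s, P. Frankl and V. R\"odl, \emph{The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent}, Graphs Combin. \textbf{2} (1986), 113--121.

\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Union-free families of sets and equations over fields}, J. Number Theory \textbf{23} (1986), 210--218.

\bibitem{GS} G. Ge and C. Shangguan, \emph{Sparse hypergraphs: new bounds and constructions}, J. Combin. Theory Ser. B \textbf{147} (2021), 96--132.

\bibitem{GiS} L. Gishboliner and A. Shapira, \emph{Constructing dense grid-free linear $3$-graphs}, Proc. Amer. Math. Soc. \textbf{150} (2022), 69--74.

\bibitem{KSW} X. Kong, C. Shangguan and X.~Wang, \emph{A near-quadratic lower bound for the Brown-Erd\H{o}s-S\'os $(9,6)$-problem}, arXiv:2611.05261 (2026).

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

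\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai \textbf{18} (1978), 939--945.

\bibitem{SS} G. N. S\'ark\"ozy and S. Selkow, \emph{On a Tur\'an-type hypergraph problem of Brown, Erd\H{o}s and T. S\'os}, Discrete Math. \textbf{297} (2005), 190--195.

\bibitem{ST} C. Shangguan and I. Tamo, \emph{Sparse hypergraphs with applications to coding theory}, SIAM J. Discrete Math. \textbf{34} (2020), 1493--1504.

\bibitem{Sol} J. Solymosi, \emph{The $(7,4)$-conjecture in finite groups}, Combin. Probab. Comput. \textbf{24} (2015), 680--686.

\bibitem{SW} J. Solymosi and C. Wong, \emph{The Brown-Erd\H{o}s-S\'os conjecture in finite abelian groups}, arXiv:1901.09871 (2019).

\end{thebibliography}

\end{document}
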